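# The zero-free region of the independence polynomial: the exact angle at the threshold, optimal sectors, and connectedness in large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peters and Regts proved that the independence polynomials of graphs of maximum degree at most $\Delta$ have no zeros in some neighbourhood of $[0,\lambda_c)$, where $\lambda_c$ is the tree uniqueness threshold. For every $\Delta\ge3$ we give an explicit such neighbourhood and prove that it is optimal to first order at $\lambda_c$: the maximal zero-free region has a corner of angle exactly $2\pi/3$ there. For the multivariate polynomial we find the exact radius of the largest zero-free sector of each half-angle up to $\pi/6$. Finally, for $\Delta\ge1200$ we prove that the maximal zero-free region is star-shaped. This proves the connectedness conjecture of de Boer, Buys, Guerini, Peters and Regts for those degrees.

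## 1. Introduction

Let $Z_G(\lambda)=\sum_I\lambda^{|I|}$, summed over the independent sets of a finite graph $G$. In the multivariate polynomial, $\lambda^{|I|}$ is replaced by $\prod_{v\in I}\lambda_v$.

Throughout, $d=\Delta-1\ge2$, and $\mathcal G_d$ is the class of graphs of maximum degree at most $d+1$. Let $\mathcal Z_d$ be the set of zeros of the univariate polynomials $Z_G$ with $G\in\mathcal G_d$. The maximal open zero-free set is $\mathcal U_d=\mathbb C\setminus\overline{\mathcal Z_d}$. Put
$$
\lambda_c=\lambda_c(d)=\frac{d^d}{(d-1)^{d+1}},\qquad
\lambda_*=\frac{d^d}{(d+1)^{d+1}},\qquad
\mathcal C_d=\Big\{\frac r{(1-r)^{d+1}}:|r|<\frac1d\Big\}.
$$

### Previous results

**Zero-free regions.** The disc $|\lambda|\le\lambda_*$ is zero-free (Shearer [Sh]; see also [SS]). Peters and Regts [PR] proved Sokal's conjecture that $[0,\lambda_c)\subset\mathcal U_d$. They also proved a multivariate version on an unspecified neighbourhood of $[0,(1-\varepsilon)\lambda_c]$. Other proofs appear in [LSS, BCSV].

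The theorem has been extended to hypergraphs [BB], to bounded connective constant [CSS], and to families with very strong spatial mixing [PRR]. These extensions do not determine the shape of the neighbourhood. Explicit zero-free regions were found by Bencs and Csikvári [BC] and by Bencs, Csikvári, Srivastava and Vondrák [BCSV]. To my knowledge, no region was known to be sharp near $\lambda_c$ in non-real directions for any finite $d$.

**Outer bounds.** One has $\mathcal U_d\subseteq\mathcal C_d$ [BGGS, dB+]. Question 2 of [PR] asks whether $\mathcal C_d$ is zero-free. The answer is negative for $2\le d\le8$ (Buys [Bu], by computer) and for sufficiently large $d$ (Bencs, Buys and Peters [BBP]). The latter authors expect it to be negative for every $d$.

**Shape.** De Boer, Buys, Guerini, Peters and Regts [dB+] conjectured that $\mathcal U_d$ is connected. It is shown in [BBP] that $d\cdot\mathcal U_d$ has a Hausdorff limit as $d\to\infty$. The limit is star-shaped and has a corner at $e$, bounded by explicit analytic arcs. This convergence gives neither connectedness nor the local shape at $\lambda_c$ for any finite $d$.

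### New results

For $|\theta|<\pi/2$ put $\tau=|\theta|/(d+1)$ and
$$
L_d(\theta)=\sup_{\tau<u\le\pi/(2d)}\ \min_{\pm}\ \frac{\sin(u\pm\tau)\,\sin^d(du\mp\tau)}{\sin^{d+1}((d-1)u)} .
$$

**Theorem A (explicit region).** Let $d\ge2$. If $|\theta|<\pi/2$ and $0\le\rho<L_d(\theta)$, then $\rho e^{i\theta}\in\mathcal U_d$. There are absolute constants $C,\theta_0>0$ such that
$$
L_d(\theta)\ge\lambda_c\exp\Big(-\frac{|\theta|}{\sqrt3}-C|\theta|^{3/2}\Big)\qquad(|\theta|\le\theta_0).\tag{1}
$$

The case $\theta=0$ is the main theorem of [PR]. The constant $1/\sqrt3$ is best possible in every degree, by the next theorem.

**Theorem B (exact angle).** Let $d\ge2$ and $\eta>0$. For all $\lambda\neq\lambda_c$ sufficiently close to $\lambda_c$:

1. if $|\arg(\lambda_c-\lambda)|\le\pi/3-\eta$, then $\lambda\in\mathcal U_d$;
2. if $|\arg(\lambda_c-\lambda)|\ge\pi/3+\eta$, then $\lambda\in\overline{\mathcal Z_d}$.

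The map $r\mapsto r/(1-r)^{d+1}$ has positive derivative at $1/d$. So the open set $\mathcal C_d$ contains $\lambda_c-\varepsilon e^{5\pi i/12}$ for small $\varepsilon>0$. By Theorem B, $\mathcal C_d$ therefore contains zeros. **Question 2 of [PR] thus has a negative answer for every $\Delta\ge3$.**

**Theorem C (optimal multivariate sectors).** Let $d\ge2$. For $0<\beta\le\pi/2$ put
$$
a=\arcsin\frac{\sin\beta}d,\qquad \Theta(\beta)=\beta-da,\qquad \ell(\beta)=\frac1d\Big(\frac{\sin\beta}{\sin(\beta-a)}\Big)^{d+1}.
$$
If $G\in\mathcal G_d$ and every $\lambda_v$ lies in the sector $\{\rho e^{i\vartheta}:0\le\rho\le\ell(\beta),\ |\vartheta|\le\Theta(\beta)\}$, then $Z_G\ne0$. This is false if $\ell(\beta)$ is replaced by any larger number.

Since $\Theta'=1-\cos\beta/\cos a>0$, the half-angle $\Theta$ increases from $0$ to $\pi/2-d\arcsin(1/d)\ge\pi/6$. The radius $\ell$ decreases strictly from $\lambda_c$. Expanding at $\beta=0$ shows that the largest zero-free half-angle at radius $(1-\varepsilon)\lambda_c$ is
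$$
(1+o(1))\,\frac{d^2-1}{6d^2}\Big(\frac{2d\,\varepsilon}{d+1}\Big)^{3/2}.
$$
In the univariate case it is $(\sqrt3+o(1))\varepsilon$, by Theorems A and B.

**Theorem D (connectedness).** If $\Delta=d+1\ge1200$, then $\mathcal U_d$ is star-shaped about $0$. In particular, it is connected.

For these degrees, the interpolation algorithm [Ba, PaR] therefore approximates $Z_G(\lambda)$ in polynomial time at every fixed $\lambda\in\mathcal U_d\cap\mathbb Q[i]$. By [dB+], every point outside $\mathcal U_d$ is a limit of parameters at which approximation is #P-hard. I do not settle connectedness for $3\le\Delta<1200$.

## 2. Preliminaries

For a vertex $v$ of $G$, let $R_{G,v}=\lambda_vZ_{G-N[v]}/Z_{G-v}$. Then $Z_G=(1+R_{G,v})Z_{G-v}$. The following is the induction used in [PR].

**Lemma 1.** Let $K,\Lambda\subset\mathbb C$ with $0\in K$ and $-1\notin K+K$. Suppose that $\lambda/\prod_{j=1}^d(1+z_j)\in K$ for all $\lambda\in\Lambda$ and $z_1,\dots,z_d\in K$. If $G\in\mathcal G_d$ and all $\lambda_v\in\Lambda$, then $Z_G\neq0$, and $R_{G,v}\in K$ whenever $\deg v\le d$.

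*Proof.* Induct on the number of vertices. Let $v$ have neighbours $v_1,\dots,v_k$, and let $z_j$ be the ratio of $v_j$ in $G-\{v,v_1,\dots,v_{j-1}\}$. By induction $z_j\in K$, and telescoping gives $R_{G,v}=\lambda_v/\prod_{j\le k}(1+z_j)$.

If $k\le d$, padding with zeros shows $R_{G,v}\in K$, so $R_{G,v}\ne-1$. If $k=d+1$, put $z=\lambda_v/\prod_{j\le d}(1+z_j)\in K$. Then
$$
1+R_{G,v}=\frac{1+z_{d+1}+z}{1+z_{d+1}}\ne0.\qquad\square
$$

A *$d$-tree* is a finite rooted tree, possibly empty, in which each vertex has at most $d$ children. Let $A_T$ be the part of $Z_T$ coming from independent sets that contain the root, with $A_\emptyset=0$ and $Z_\emptyset=1$. Put
$$
R_T=\frac{A_T}{Z_T-A_T},\qquad r_T=\frac{A_T}{Z_T}=\frac{R_T}{1+R_T}.
$$
If $T_1,\dots,T_d$ are the possibly empty subtrees below the root, then
$$
R_T=\frac{\lambda}{\prod_{j=1}^d(1+R_{T_j})}.\tag{2}
$$
Write $f_\lambda(z)=\lambda/(1+z)^d$. Besides textbook complex dynamics [Mi], we use four known facts.

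* **(F1)** [Sh, SS] If $|\lambda|\le\lambda_*$, then $\lambda\notin\mathcal Z_d$ and $|R_T(\lambda)|\le1/(d+1)$ for all $d$-trees $T$. This is Lemma 1 with $K$ a disc.
* **(F2)** [BGGS, dB+] For all $d\geq 2$, $\mathcal U_d\subseteq\mathcal C_d$. In particular, $|\lambda|<\lambda_c(d)$ on $\mathcal U_d$.
* **(F3)** [dB+, Main Theorem] If the values $R_{G,v}(\lambda)$ with $G\in\mathcal G_d$ and $\deg v\le1$ are dense in the Riemann sphere $\widehat{\mathbb C}$, then $\lambda\in\overline{\mathcal Z_d}$.
* **(F4)** (Mañé–Sad–Sullivan, Lyubich; see [Mc, Theorem 4.2].) Consider a holomorphic family of rational maps of degree at least two over a disc, with holomorphically parametrised critical points. If each critical orbit is a normal family of functions of the parameter, then every indifferent periodic point is persistently indifferent.

## 3. Explicit regions: Theorems A and C

Invariant regions defined by angle conditions were used in [PR, BC, BCSV, BBP]. We intersect a sector at $0$ with a sector at $-1$. Invariance then follows from one application of Jensen's inequality, which loses nothing at the extremal configuration.

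**Lemma 2.** Let $a,b\in(0,\pi/2)$ and $\alpha,\beta>0$ with $\alpha+\beta\le\pi$. Let $\Lambda$ consist of the numbers $\rho e^{i\vartheta}$, $\rho\ge0$, such that
$$
da-\beta\le\vartheta\le\alpha-db,\tag{3}
$$
$$
\rho\,\Big|\sin\frac{d\beta-a+\vartheta}{d+1}\Big|^{d+1}\le\sin a\,\sin^d\beta,\qquad
\rho\,\Big|\sin\frac{d\alpha-b-\vartheta}{d+1}\Big|^{d+1}\le\sin b\,\sin^d\alpha.\tag{4}
$$
If $G\in\mathcal G_d$ and all $\lambda_v\in\Lambda$, then $Z_G\ne0$.

*Proof.* The convex cone $\Gamma=\{se^{i\varphi}:s\ge0,\ -\beta\le\varphi\le\alpha\}$ has $1$ in its interior and does not contain $-1$. Put
$$
K=\{z\in\Gamma:-b\le\arg(1+z)\le a\}.
$$
Then $0\in K$ and $-1\notin K+K$. We verify the remaining hypothesis of Lemma 1.

Let $z_1,\dots,z_d\in K$ and $\rho e^{i\vartheta}\in\Lambda$, and put $\psi_j=\arg(1+z_j)$. Then
$$
z:=\frac{\rho e^{i\vartheta}}{\prod_j(1+z_j)}=|z|e^{i\varphi},\qquad \varphi=\vartheta-\sum_j\psi_j .
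$$
By (3), $\varphi\in[-\beta,\alpha]$, so $z\in\Gamma$.

We show that $\arg(1+z)\le a$. This argument lies between $0$ and $\varphi$, so we may assume $\varphi>a$. Since $z_j\in\Gamma$,
$$
|1+z_j|\sin(\beta+\psi_j)=\operatorname{Im}\big(e^{i\beta}(1+z_j)\big)\ge\sin\beta .
$$
The $d+1$ numbers $\varphi-a,\ \beta+\psi_1,\dots,\beta+\psi_d$ lie in $(0,\pi)$ and have sum $d\beta-a+\vartheta$. Concavity of $\log\sin$ and (4) give
$$
|z|\sin(\varphi-a)\le\frac{\rho\,\sin(\varphi-a)\prod_j\sin(\beta+\psi_j)}{\sin^d\beta}
\le\frac{\rho}{\sin^d\beta}\sin^{d+1}\frac{d\beta-a+\vartheta}{d+1}\le\sin a .
$$
Thus $\operatorname{Im}(e^{-ia}(1+z))\le0$, and so $\arg(1+z)\le a$.

The bound $\arg(1+z)\ge-b$ follows by complex conjugation, which exchanges $(a,\beta,\vartheta)$ with $(b,\alpha,-\vartheta)$. $\square$

### Proof of Theorem A

By conjugation, assume $\theta\ge0$. For $\tau<u\le\pi/(2d)$ take
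$$
a=u+\tau,\qquad b=u-\tau,\qquad\alpha=du+\tau,\qquad\beta=du-\tau .
$$
For $\vartheta=\theta=(d+1)\tau$, both inequalities in (3) are equalities, and both fractions in (4) equal $(d-1)u$. So Lemma 2 shows that $\{\rho e^{i\theta}:|\theta|<\pi/2,\ 0<\rho<L_d(\theta)\}$ is zero-free. This set is open because $L_d$ is lower semicontinuous, so it lies in $\mathcal U_d$. Also $0\in\mathcal U_d$ by (F1).

For $\theta=0$, (1) follows by letting $u\to0$. For small $\theta>0$, choose $u$ with $d(d+1)u^2=\sqrt3\,\theta$, and put $x=\tau/u$. All implied constants in this proof are absolute. Both $du$ and $x$ are $O(\theta^{1/2})$, so this $u$ is allowed.

Write $\log\sin y=\log y-y^2/6+E(y)$, where $E(y)=O(y^4)$ and $E'(y)=O(y^3)$. The logarithm of the quotient defining $L_d$ splits into three parts. The terms $\log y$ contribute
$$
\log\lambda_c+\log(1\pm x)+d\log(1\mp x/d)=\log\lambda_c-\frac{d+1}{2d}x^2+O(x^3)=\log\lambda_c-\frac{\theta}{2\sqrt3}+O(\theta^{3/2}).
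$$
The terms $-y^2/6$ contribute
$$
-\tfrac16\big(d(d+1)u^2\mp2(d^2-1)u\tau+(d+1)\tau^2\big)=-\frac\theta{2\sqrt3}+O(\theta^{3/2}).
$$
By the mean value theorem, the remaining terms contribute
$$
E(u\pm\tau)-E((d-1)u)+d\big[E(du\mp\tau)-E((d-1)u)\big]=O((du)^4)=O(\theta^2).
$$
Adding the three parts proves (1). $\square$

### Proof of Theorem C

Apply Lemma 2 with $b=a$ and $\alpha=\beta$. Condition (3) reads $|\vartheta|\le\Theta(\beta)$. For such $\vartheta$, both fractions in (4) lie in $(0,\beta-a]\subset(0,\pi/2)$. Hence (4) holds whenever
$$
\rho\le\frac{\sin a\,\sin^d\beta}{\sin^{d+1}(\beta-a)}=\ell(\beta).
$$

For optimality we use an indifferent fixed point of a two-level recursion, as in [Bu]. Suppose the sector remains zero-free with some radius larger than $\ell(\beta)$. Keep this sector fixed and decrease $\beta$ slightly. Since $\Theta$ is strictly increasing and $\ell$ is continuous, the points $\ell(\beta)e^{\pm i\Theta(\beta)}$ are now interior to the sector. Put
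$$
x_0=\frac{\sin a}{\sin(\beta-a)}e^{i\beta},\qquad\text{so that}\qquad1+x_0=\frac{\sin\beta}{\sin(\beta-a)}e^{ia}.
$$
For $x$ in a small disc about $x_0$, define
$$
\lambda_1=\overline{x_0}\,(1+x)^d,\qquad\lambda_2=x\,(1+\overline{x_0})^d,\qquad g_x=f_{\lambda_2}\circ f_{\lambda_1}.
$$
At $x=x_0$ we have $\lambda_1=\ell e^{-i\Theta}$ and $\lambda_2=\ell e^{i\Theta}$. So both activities stay in the zero-free sector.

The critical points of $g_x$ are $-1$, $\infty$ and the $d$ distinct solutions of $f_{\lambda_1}(z)=-1$. Each reaches $0$ or $\lambda_2$ within two steps. For $n\ge1$, the values $g_x^n(0)$ and $g_x^n(\lambda_2)$ are ratios of complete $d$-ary trees whose levels carry the activities $\lambda_2,\lambda_1$ alternately. By zero-freeness they omit $0,-1,\infty$. By Montel's theorem, all critical orbits are normal families in $x$.

On the other hand, $g_x$ fixes $x$ with multiplier
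$$
d^2\,\frac{x}{1+x}\cdot\frac{\overline{x_0}}{1+\overline{x_0}} .
$$
This is a nonconstant holomorphic function of $x$, equal to $1$ at $x_0$. So at some nearby parameter it has modulus $1$ and is not equal to $1$. There the fixed point is indifferent but not persistently so, contradicting (F4). $\square$

## 4. The exact angle: Theorem B

For part 1, write $\lambda=\lambda_c(1-\varepsilon e^{i\phi})$. Then
$$
\log(\lambda_c/|\lambda|)=\varepsilon\cos\phi+O(\varepsilon^2),\qquad|\arg\lambda|=\varepsilon|\sin\phi|+O(\varepsilon^2).
$$
For $|\phi|\le\pi/3-\eta$, the quantity $\cos\phi-|\sin\phi|/\sqrt3$ is bounded below by a positive constant. So Theorem A applies for small $\varepsilon$.

For part 2 we rescale the tree recursion near its fixed point. Complete trees then produce the flow of a cubic vector field, and deleting single deep leaves produces real translations. Beyond the angle $\pi/3$, these two motions reach every point of the plane.

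### 4.1 An obstruction

For $\lambda\in\mathcal U_d$, let $S_\lambda\subset\widehat{\mathbb C}$ be the closure of $\{R_T(\lambda):T\text{ a }d\text{-tree}\}$.

**Lemma 3.** Let $\lambda=r/(1-r)^{d+1}\in\mathcal U_d$ with $0<|r|<1/d$, and put $p=r/(1-r)$. Then $p\in S_\lambda$, and no periodic point of $f_\lambda$ other than $p$ is an interior point of $S_\lambda$.

*Proof.* The point $p$ is fixed by $f_\lambda$ with multiplier $-dr$, so it attracts a critical orbit. The critical points are $-1$ and $\infty$, and $-1\mapsto\infty\mapsto0$. Hence $f_\lambda^n(0)\to p$, which gives $p\in S_\lambda$. It also follows that $f_\lambda$ is hyperbolic and that its Fatou set is the basin of $p$. All other periodic points therefore lie in the Julia set.

If one of them were interior to the closed, forward invariant set $S_\lambda$, Montel's theorem would give $S_\lambda=\widehat{\mathbb C}$. The ratios $\lambda/(1+R_T)$, which belong to trees of root degree at most one, would then be dense. This contradicts (F3). $\square$

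### 4.2 The scaling limit

Suppose part 2 fails. Then there are $\lambda_n\in\mathcal U_d$ with
$$
\lambda_n\to\lambda_c,\qquad\frac{\lambda_c-\lambda_n}{|\lambda_c-\lambda_n|}\to\omega=\omega_1+i\omega_2,\qquad|\arg\omega|>\pi/3 .
$$
By (F2), $\lambda_n=r_n/(1-r_n)^{d+1}$ with $|r_n|<1/d$. On the closed disc $|r|\le1/d$, the modulus of $r/(1-r)^{d+1}$ equals $\lambda_c$ only at $r=1/d$. Hence $r_n\to1/d$. Put
$$
f_n=f_{\lambda_n},\qquad p_n=\frac{r_n}{1-r_n},\qquad \mu_n=-dr_n,\qquad\delta_n=|1-\mu_n^2|^{1/2}\to0 .
$$
The derivative of $r/(1-r)^{d+1}$ at $1/d$ is positive, so $1-\mu_n^2=\delta_n^2(\omega+o(1))$. Since $|\mu_n|<1$, we get $\omega_1\ge0$. Consequently
$$
\omega_2^2>3\omega_1^2.\tag{5}
$$

Dropping the index $n$, we have $f(p+x)=p+\mu x+a_2x^2+a_3x^3+O(x^4)$, where
$$
a_2=\binom{d+1}2\frac p{(1+p)^2},\qquad a_3=-\binom{d+2}3\frac p{(1+p)^3}.
$$
The second iterate is
$$
f^2(p+x)=p+\mu^2x+\mu(1+\mu)a_2x^2+\mu\big(2a_2^2+(1+\mu^2)a_3\big)x^3+O(x^4).
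$$
The quadratic coefficient is $O(\delta_n^2)$. The cubic coefficient tends to $-\kappa^{-2}$, where $\kappa>0$ is defined by $\kappa^{-2}=(d^2-1)(d-1)^2/(6d^2)$.

Introduce the coordinate $m$ by $z=p_n+\kappa\delta_nm$. In this coordinate, locally uniformly on $\mathbb C$,
$$
f_n:m\mapsto-m+o(1),\qquad f_n^2:m\mapsto m+\delta_n^2\big(V(m)+o(1)\big),\qquad V(m)=-\omega m-m^3.\tag{6}
$$
For $t\ge0$, let $\Phi_t$ be the time-$t$ map of $\dot m=V(m)$, defined wherever the solution exists on $[0,t]$.

Call a holomorphic function on an open subset of $\mathbb C$ a *limit map* if it is a locally uniform limit, in the coordinate $m$, of rational maps $g_n$ with $g_n(S_{\lambda_n})\subset S_{\lambda_n}$. Compositions of limit maps are limit maps wherever they are defined.

**Lemma 4.** The maps $\Phi_t$ for $t\ge0$, and the translations $m\mapsto m+h$ for $h\in\mathbb R$, are limit maps.

*Proof.* By (6) and the convergence of Euler's method,
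$$
f_n^{2\lfloor t/\delta_n^2\rfloor}\to\Phi_t\tag{7}
$$
locally uniformly on the domain of $\Phi_t$. By (6), $m\mapsto-m$ is also a limit map. So it suffices to obtain $m\mapsto m-h$ for $h>0$.

Write $z_k=f_n^k(z)$, and define rational functions of $z$ by
$$
P_0=0,\qquad P_{k+1}=\frac{\lambda_n}{(1+z_k)^{d-1}(1+P_k)} .
$$
This is the recursion on the complete tree of depth $k$, with input $z$ at all leaves except one, which is deleted. By (2), each $P_k$ preserves $S_{\lambda_n}$. Put
$$
\Pi_k=\prod_{j=0}^{k-1}\frac{-z_j}{1+z_j},\qquad\Sigma_k=\Pi_0+\dots+\Pi_k .
$$
We claim that
$$
P_k=z_k\,(1-\Pi_k/\Sigma_k).\tag{8}
$$
This holds for $k=0$. If it holds for $k$, then $(1+P_k)/(1+z_k)=\Sigma_{k+1}/\Sigma_k$. Hence $P_{k+1}=z_{k+1}\Sigma_k/\Sigma_{k+1}$, which is (8) for $k+1$.

Choose an even $k=k_n$ with $d^{-2}\delta_n^{3/2}<d^{-k}\le\delta_n^{3/2}$. Then $k=O(\log(1/\delta_n))$. Let the coordinate $m$ of $z$ range over a fixed compact set. By (6), $z_k$ has coordinate $m+O(k\delta_n^2)$, and $z_j=p_n+O(\delta_n)$ for all $j\le k$. Therefore $z_j/(1+z_j)=(1+O(\delta_n))/d$.

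Since $k\delta_n\to0$, we get $\Pi_j=(-d)^{-j}(1+o(1))$ uniformly for $j\le k$, and $\Sigma_k\to d/(d+1)$. Also $z_k\to1/(d-1)$. So by (8), $P_{k}$ acts in the coordinate $m$ as
$$
m\mapsto m-\sigma_n(1+o(1)),\qquad\sigma_n=\frac{d+1}{d(d-1)}\cdot\frac{d^{-k}}{\kappa\delta_n}\asymp\delta_n^{1/2}.
$$
Here we used $k\delta_n^2=o(\sigma_n)$. The $\lfloor h/\sigma_n\rfloor$-th iterate of this map converges locally uniformly to $m\mapsto m-h$. $\square$

**Lemma 5.** For every $w\in\mathbb C$ there is a nonconstant limit map $\phi$ on $\{|m|<4\}$ with $\phi(0)=w$ and $|\phi'|\le1/3$.

*Proof.* **Contraction.** The flow is given by
$$
\Phi_t(m)=e^{-\omega t}m\,\big(1+c(t)m^2\big)^{-1/2},\qquad c(t)=2\int_0^te^{-2\omega s}\,ds .
$$
For $0<t\le1/2$ we have $c(t)\ne0$ and $|\arg c(t)|\le1$. If $|\arg m|<1/4$, then $\operatorname{Re}(c(t)m^2)\ge0$, so the formula is valid on $[0,1/2]$ with the principal root. Hence, for large $h>0$, the map $\chi_h(m)=\Phi_{1/2}(m+h)$ is an injective limit map on $\{|m|<5\}$. As $h\to\infty$, it converges uniformly to the constant $m_0=e^{-\omega/2}c(1/2)^{-1/2}$.

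**Steering.** We have
$$
\operatorname{Im}V(x+iy)=-\big(3yx^2+\omega_2x+\omega_1y-y^3\big).
$$
For each fixed $y$, this takes both signs as $x$ varies. For $y=0$ this holds because $\omega_2\ne0$. For $y\ne0$ it holds because, by (5), the discriminant satisfies
$$
\omega_2^2-12y^2(\omega_1-y^2)\ge\omega_2^2-3\omega_1^2>0 .
$$

It follows that finitely many real translations and forward flows can move any given point arbitrarily high. Indeed, suppose the reachable heights had a finite supremum $y$. Choose $x$ with $\operatorname{Im}V(x+iy)>0$. A short flow carries a neighbourhood of $x+iy$ strictly above height $y$. That neighbourhood contains a reachable point, because the reachable set is a union of horizontal lines. This is a contradiction. In the same way, any point can be moved arbitrarily low.

Choose finitely many such moves that take $m_0$ first strictly below height $\operatorname{Im}w$ and then strictly above it. Performing them gradually gives injective limit maps $\psi_s$, $0\le s\le1$. These depend continuously on $s$, and are defined and uniformly bounded on a common disc about $m_0$.

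For large $h$, Cauchy's estimates give $|(\psi_s\circ\chi_h)'|\le1/3$ on $\{|m|<4\}$ for all $s$. For large $h$, the intermediate value theorem also gives an $s$ with $\operatorname{Im}\psi_s(\chi_h(0))=\operatorname{Im}w$. Following $\psi_s\circ\chi_h$ by a real translation gives $\phi$. $\square$

### 4.3 Conclusion of the proof

Deducing density from a covering by contractions is an idea used in [BGGS, dB+].

Let $X_n=\{m\in\mathbb C:p_n+\kappa\delta_nm\in S_{\lambda_n}\}$. This set is closed, and it contains $0$ by Lemma 3. We claim that $X_n$ contains $B=\{|m|\le2\}$ for all large $n$.

Suppose not. Along a subsequence, $\epsilon_n=\max_{m\in B}\operatorname{dist}(m,X_n)$ lies in $(0,2]$ and is attained at points $w_n\to w$. Take $\phi$ from Lemma 5, with approximating maps $g_n$. By Hurwitz's theorem, $w_n=g_n(w_n')$ for some $w_n'\to0$. Choose $x_n\in X_n$ with $|x_n-w_n'|\le\epsilon_n$.

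For large $n$, both $x_n$ and $w_n'$ lie in $\{|m|\le3\}$, where $|g_n'|\le1/2$. So the point $g_n(x_n)\in X_n$ is within $\epsilon_n/2$ of $w_n$. This contradicts the choice of $w_n$ and proves the claim.

Finally, let $m_*^2=-\omega$. Then $|m_*|=1$, $\Phi_1(m_*)=m_*$, and $\Phi_1'(m_*)=e^{2\omega}\ne1$. By (7) and Hurwitz's theorem, $f_n$ has a periodic point whose coordinate tends to $m_*$. For large $n$, this point differs from $p_n$ and is interior to $S_{\lambda_n}$. This contradicts Lemma 3 and proves Theorem B. $\square$

## 5. Connectedness: Theorem D

Define
$$
\mathcal V_d=\big\{\lambda\in\mathbb C:\ |Z_T(\lambda)|^2>d\,|A_T(\lambda)|^2\text{ for every }d\text{-tree }T\big\}.
$$
Equivalently, $Z_T(\lambda)\ne0$ and $|r_T(\lambda)|<d^{-1/2}$ for all $d$-trees $T$. The main step is the following monotonicity principle, which holds in every degree.

**Proposition 6.** For every $d\ge2$, the set $\mathcal V_d$ is star-shaped about $0$.

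*Proof.* Clearly $0\in\mathcal V_d$. Fix $\lambda\in\mathcal V_d$, and evaluate all polynomials at $t\lambda$ with $0<t\le1$. Consider the Hermitian form $q(A,Z)=|Z|^2-d|A|^2$ on $\mathbb C^2$. Put
$$
\mathbf z_T=(A_T,Z_T),\qquad Q_T(t)=q(\mathbf z_T).
$$
We prove that $Q_T>0$ on $(0,1]$ by induction on the number $N$ of vertices of $T$. For the empty tree, $Q_T=1$.

Let $T$ have root $o$. Then $\mathbf z_T=\sum_I(t\lambda)^{|I|}(\mathbf 1_{o\in I},1)$. For each vertex $v$, split this sum as $\mathbf z_T=\mathbf x_v+\mathbf y_v$, where $\mathbf x_v$ collects the sets containing $v$. Then
$$
t\,\frac{\partial\mathbf z_T}{\partial t}=\sum_v\mathbf x_v .
$$
Let $\langle\cdot,\cdot\rangle$ be the sesquilinear form of $q$. Expanding $q(\mathbf y_v)=q(\mathbf z_T-\mathbf x_v)$ gives $2\operatorname{Re}\langle\mathbf z_T,\mathbf x_v\rangle=Q_T+q(\mathbf x_v)-q(\mathbf y_v)$. Therefore
$$
tQ_T'=NQ_T+\sum_v\big(q(\mathbf x_v)-q(\mathbf y_v)\big).\tag{9}
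$$

Let $T_v$ be the subtree formed by $v$ and its descendants, and let $\operatorname{ch}(v)$ be the set of children of $v$. When $v\notin I$, the subtrees at the children of $v$ decouple from each other and from the rest of $T$. Hence
$$
\mathbf y_v=\Big(\prod_{c\in\operatorname{ch}(v)}Z_{T_c}\Big)\,\mathbf z_{T\setminus T_v}.
$$
The $d$-tree $T\setminus T_v$ is smaller than $T$; it is empty when $v=o$. By induction, $q(\mathbf y_v)\ge0$.

If $c\in\operatorname{ch}(v)$, then $c\in I$ forces $v\notin I$. The same factorisation, with $A_{T_c}$ in place of $Z_{T_c}$, gives
$$
\mathbf x_c=r_{T_c}\,\mathbf y_v .
$$
By induction, $r_{T_c}$ is defined and $|r_{T_c}|^2<1/d$. At the root, $\mathbf x_o=(A_T,A_T)$. Substituting these into (9) gives
$$
tQ_T'=NQ_T-(d-1)|A_T|^2-\sum_vq(\mathbf y_v)\Big(1-\sum_{c\in\operatorname{ch}(v)}|r_{T_c}|^2\Big)\le NQ_T .
$$
So $t^{-N}Q_T(t)$ is nonincreasing on $(0,1]$. Therefore $Q_T(t)\ge t^NQ_T(1)>0$. $\square$

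It remains to show that zero-freeness forces the inequalities defining $\mathcal V_d$. We compare different degree bounds by attaching trees, a device also used in [BC, BBP].

**Proposition 7.** If $d\ge1199$, then $\mathcal U_d\subseteq\mathcal V_d$.

*Proof.* Put $j=\lfloor(d-3)/4\rfloor$. Then $3(j+1)\le d-j$ and $j-2\ge(d-14)/4$.

Let $T$ be a $d$-tree and let $H\in\mathcal G_j$. Join each vertex of $H$ to the roots of $d-j$ new copies of $T$. The resulting graph $G$ lies in $\mathcal G_d$, and
$$
Z_G(\lambda)=Z_T(\lambda)^{(d-j)|V(H)|}\,Z_H(\nu(\lambda)),\qquad\nu(\lambda)=\frac{\lambda}{(1+R_T(\lambda))^{d-j}} .
$$
The rational function $\nu$ has no poles in $\mathcal U_d$, and it is nonconstant since $\nu'(0)=1$. So $\nu(\mathcal U_d)$ is open. By the displayed identity it misses $\mathcal Z_j$, so it lies in $\mathcal U_j$. By (F2), $|\nu|<\lambda_c(j)$ on $\mathcal U_d$.

Now fix $\lambda\in\mathcal U_d$. If $|\lambda|\le\lambda_*$, then (F1) gives $|r_T|\le1/d$ for all $T$, so $\lambda\in\mathcal V_d$.

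Otherwise $|\lambda|>\lambda_*>1/(e(d+1))$. Let $M=\sup_T|1+R_T(\lambda)|^{-1}$, the supremum being over all $d$-trees. The empty tree shows that $M\ge1$. The bound on $\nu$ gives
$$
|\lambda|M^{d-j}\le\lambda_c(j)\le\frac{ej}{(j-1)^2}\le\frac e{j-2}\le\frac{4e}{d-14}.
$$
By (2), and since $M^{j+1}\le(M^{d-j})^{1/3}$, every $d$-tree satisfies
$$
|r_T|\le|\lambda|M^{d+1}\le\lambda_c(j)\Big(\frac{\lambda_c(j)}{|\lambda|}\Big)^{1/3}
\le\frac{(256e^5)^{1/3}}{d}\cdot\frac d{d-14}\Big(\frac{d+1}{d-14}\Big)^{1/3}.
$$
Here $(256e^5)^{1/3}<33.62$. For $d\ge1199$, the product of the last two factors is less than $1.02$. Thus $|r_T|<34.3/d$. Since $34.3^2<1199$, this is less than $d^{-1/2}$. $\square$

*Proof of Theorem D.* Let $d\ge1199$. If $\lambda\in\mathcal V_d$, then $|r_T|<1/3$, and so $|R_T|<1/2$, for all $d$-trees $T$. By (2), Lemma 1 applies with $K=\{R_T(\lambda):T\text{ a }d\text{-tree}\}$ and $\Lambda=\{\lambda\}$. Hence $\mathcal V_d\cap\mathcal Z_d=\emptyset$.

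For $0<t\le1$, Propositions 6 and 7 give $t\,\mathcal U_d\subseteq\mathcal V_d$. So $t\,\mathcal U_d$ is open and zero-free, and therefore lies in $\mathcal U_d$. Finally, $0\in\mathcal U_d$ by (F1). $\square$

## References

* [Ba] A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.
* [BB] F. Bencs, P. Buys, Optimal zero-free regions for the independence polynomial of bounded degree hypergraphs, arXiv:2306.00122.
* [BBP] F. Bencs, P. Buys, H. Peters, The limit of the zero locus of the independence polynomial for bounded degree graphs, *Michigan Math. J.*, doi:10.1307/mmj/20226256; arXiv:2111.06451.
* [BC] F. Bencs, P. Csikvári, Note on the zero-free region of the hard-core model, arXiv:1807.08963.
* [BCSV] F. Bencs, P. Csikvári, P. Srivastava, J. Vondrák, On complex roots of the independence polynomial, SODA 2023; arXiv:2204.04868.
* [BGGS] I. Bezáková, A. Galanis, L. A. Goldberg, D. Štefankovič, Inapproximability of the independent set polynomial in the complex plane, *SIAM J. Comput.* 49 (2020).
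* [Bu] P. Buys, Cayley trees do not determine the maximal zero-free locus of the independence polynomial, *Michigan Math. J.* 70 (2021), 635–648.
* [CSS] Y. Chen, S. Shao, K. Shi, Zero-freeness of the hard-core model with bounded connective constant, arXiv:2604.02746.
* [dB+] D. de Boer, P. Buys, L. Guerini, H. Peters, G. Regts, Zeros, chaotic ratios and the computational complexity of approximating the independence polynomial, *Math. Proc. Cambridge Philos. Soc.* (2024); arXiv:2104.11615.
* [LSS] J. Liu, A. Sinclair, P. Srivastava, Correlation decay and partition function zeros: algorithms and phase transitions, arXiv:1906.01228.
* [Mc] C. McMullen, *Complex Dynamics and Renormalization*, Princeton University Press, 1994.
* [Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.
* [PaR] V. Patel, G. Regts, Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials, *SIAM J. Comput.* 46 (2017), 1893–1919.
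* [PR] H. Peters, G. Regts, On a conjecture of Sokal concerning roots of the independence polynomial, *Michigan Math. J.* 68 (2019), 33–55.
* [PRR] H. Peters, G. Regts, J. Reppekus, Decay of correlations and zeros for the hard-core model, arXiv:2603.17858.
* [Sh] J. B. Shearer, On a problem of Spencer, *Combinatorica* 5 (1985), 241–245.
* [SS] A. D. Scott, A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma, *J. Stat. Phys.* 118 (2005), 1151–1261.
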